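\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\Gh{\widehat G}
\def\gen#1{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On universal spectra and tilings by finitely many lattice cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuglede proved that lattice tiles are spectral. On the other hand, Farkas, Matolcsi and M\'ora \cite{fmm} found a non-spectral set which tiles $\RR^3$ with 6 cosets of a lattice, and Zhang \cite{zhang} recently found one which tiles $\RR^2$ with 12 cosets. For every $d\ge2$ we determine all $k$ such that tiling $\RR^d$ with $k$ cosets of a lattice implies spectrality. In the plane these are 1, the primes and the squares of primes. In every higher dimension they are 1, 4 and the primes. The same numbers are the sizes of tiles for which the Universal Spectrum Conjecture of Lagarias and Wang holds in dimension $d$.

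For all other $k$ there is a counterexample made of finitely many unit cubes. In particular, a non-spectral set can tile the plane with 6 cosets, and 6 is the least possible number in any dimension.
\end{abstract}

\section{Introduction}

We begin with notation and the relevant definitions. Throughout, $G$ is a finite Abelian group, and its \emph{dimension} is its least number of generators. The letters $p,q$ denote primes, and $\TT=\RR/\ZZ$. Characters are written additively, as homomorphisms $G\to\QQ/\ZZ$. For example, if $x$ is a coordinate on $\ZZ_n^d$ and $m\mid n$, then $x/m$ is a character. For $T\subset G$ we put $\widehat\chi_T(\theta)=\sum_{t\in T}e^{2\pi i\theta(t)}$, and $Z_T$ is the zero-set of this function.

\begin{definition}
A set $\Omega\subset\RR^d$ of finite positive measure, or a non-empty set $\Omega\subset G$, is \emph{spectral} if some set of characters is an orthogonal basis of $L^2(\Omega)$. Such a set of characters is a \emph{spectrum} of $\Omega$.
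\end{definition}

\begin{definition}
A set $T\subset G$ is a \emph{tile}, with \emph{complement} $B$, if each element of $G$ is uniquely of the form $t+b$ with $t\in T$, $b\in B$. We then write $T\oplus B=G$. A measurable set $\Omega\subset\RR^d$ \emph{tiles with $k$ cosets} if its translates by some union of $k$ distinct cosets of a full-rank lattice cover almost every point exactly once.
\end{definition}

\begin{definition}
A \emph{universal spectrum} of a tile $T\subset G$ is a subset of $\Gh$ which is a spectrum of every complement of $T$.
\end{definition}

Fuglede \cite{fug} conjectured that the spectral sets in $\RR^d$ are exactly the translational tiles, and he proved that a set which tiles with one coset is spectral. Lagarias and Wang \cite{lagwang} proposed to treat several cosets through their Universal Spectrum Conjecture, according to which every tile in a finite group has a universal spectrum. After Tao \cite{tao} had found a spectral set which does not tile, Kolountzakis and Matolcsi \cite{km} disproved the Universal Spectrum Conjecture and obtained a non-spectral tile in $\RR^5$. The dimension was lowered to 4 by Farkas and R\'ev\'esz \cite{fr}, to 3 by Farkas, Matolcsi and M\'ora \cite{fmm}, and to 2 by Zhang \cite{zhang}. The example of \cite{fmm} comes from a 6-element tile in $\ZZ_{24}^3$, and that of \cite{zhang} from a 12-element tile in $\ZZ_{12}^2$. Accordingly, they tile with 6 and 12 cosets.

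There is no room to lower the dimension further. A preprint of Prajapati \cite{praj} shows that all finite tiles of $\ZZ$ satisfy the conditions of Coven and Meyerowitz \cite{cm}, and these imply spectrality by a theorem of \L aba \cite{laba}. (We make no use of this.) One may still ask how far Fuglede's lattice theorem extends in each dimension $d\ge2$. The following theorem gives the complete answer in terms of the number of cosets.

\begin{theorem}\label{main}
For integers $d\ge2$ and $k\ge1$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every measurable set which tiles $\RR^d$ with $k$ cosets is spectral.
\item Every finite union of integer translates of $(0,1)^d$ which tiles $\RR^d$ with $k$ cosets is spectral.
\item Every $k$-element tile in a finite Abelian group of dimension at most $d$ has a universal spectrum.
\item Either $k\in\{1,4\}$, or $k$ is a prime, or $d=2$ and $k$ is the square of a prime.
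\end{enumerate}
\end{theorem}

In (i) the set may be unbounded and the cosets may be irrational. The equivalence of (i)--(iii), shown in Section 2, is a combination of known arguments. Section 3 contains the counterexamples. They rest on counting arguments and need no computer calculation. Section 4 contains the positive results, of which the planar case $k=p^2$ is the substantial one. Three combinatorial lemmas are proved in the Appendix.

To pass from finite groups to Euclidean space we use the following result, which combines Theorems 4.1 and 4.2 of \cite{km}.

\begin{theorem}[\cite{km}]\label{transfer}
Let $R\subset\ZZ_{n_1}\times\dots\times\ZZ_{n_d}$ be non-empty and non-spectral, and regard it as a subset of $\prod_i\{0,\dots,n_i-1\}$. Then for all large $K$ the set
$$R+\prod_{i=1}^d\{0,n_i,\dots,(K-1)n_i\}+(0,1)^d$$
is non-spectral in $\RR^d$.
\end{theorem}

If $T$ is a complement of $R$, this set tiles with $T+\prod_iKn_i\ZZ$, that is, with $|T|$ cosets.

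\section{The equivalence of the Euclidean and the finite problems}

For a $k$-element tile $T\subset G$ let
$$D=D(T)=\{\theta\ne0:\ \widehat\chi_B(\theta)\ne0\text{ for some complement $B$ of $T$}\}.$$
Then $D\subset Z_T$. If $S-S$ avoids $D$, the characters in $S$ are orthogonal on every complement, so $|S|\le|G|/k$. The universal spectra are exactly the sets $S$ of this kind with $|S|=|G|/k$.

We need the dilation lemma (see \cite{tijdeman,szegedy}, and \cite{ggrt} for the torus).

\begin{lemma}\label{dilation}
If the translates $B+t_1,\dots,B+t_k$ partition $G$, or partition $\TT^d$ up to a null set, then so do $B+rt_1,\dots,B+rt_k$ for every positive integer $r$ coprime to $k$.
\end{lemma}

\begin{proof}
We may assume that $r$ is prime. Modulo $r$ we have
$$\chi_B*\sum_i\delta_{rt_i}\equiv\chi_B*\Big(\sum_i\delta_{t_i}\Big)^{*r}=k^{r-1}\equiv1.$$
So the left-hand side is at least 1, and its mean is 1.
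\end{proof}

\begin{proposition}\label{equi}
Statements (i), (ii) and (iii) of Theorem \ref{main} are equivalent. If they fail for $(d,k)$, then they fail for $(d',k')$ whenever $d'\ge d$ and $k\mid k'$.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). To see that (ii) implies (iii) we use the layer construction of \cite{km,fmm}. Let $T\subset G$ be a $k$-element tile without universal spectrum, and let $B_1,\dots,B_r$ be its complements. Avoiding finitely many hyperplanes, choose integers $c_j\ge0$ such that $P=\sum c_j\equiv1\pmod{|G|}$ and $\sum c_j\widehat\chi_{B_j}(\theta)\ne0$ for all $\theta\in D$. Let $R\subset G\times\ZZ_P$ have $c_j$ of its layers equal to $B_j$. Then $T\times\{0\}$ is a complement of $R$. A spectrum of $R$ would contain $|G|/k$ points with the same last coordinate, and these would give a universal spectrum of $T$. So $R$ is non-spectral. As $G\times\ZZ_P$ has the same dimension as $G$, Theorem \ref{transfer} shows that (ii) fails.

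Assume (iii), and let $\Omega$ tile with $k$ cosets. After a linear change of variables the lattice is $\ZZ^d$. We regard $\Omega$ as a subset of $\TT^d$ which tiles with $\mathbf t=(t_1,\dots,t_k)\in\TT^{dk}$. As in \cite{ggrt}, the translations can be made rational. Indeed, let $H$ be the closure of $\ZZ\mathbf t$. By Lemma \ref{dilation} and continuity of translation in $L^1$, we may replace $\mathbf t$ by any point of $\mathbf t+kH$. This coset is open in $H$, and so it contains a point of finite order.

Thus $\Omega$ tiles with a $k$-element subset $T$ of $G=N^{-1}\ZZ^d/\ZZ^d$ for some $N$. For almost every $x\in[0,1/N)^d$ the set $\{g\in G:x+g\in\Omega\}$ is a complement of $T$. Let $S\subset\ZZ^d$ represent a universal spectrum of $T$. Then the formula
$$f(x+g)=\sum_{s\in S}f_s(x)e^{2\pi i s\cdot(x+g)}$$
identifies $L^2(\Omega)$ with the sum of $|S|$ copies of $L^2([0,1/N)^d)$, isometrically up to a constant factor. Expanding each $f_s$ in a Fourier series we find, as in \cite{lagwang}, that $S+N\ZZ^d$ is a spectrum of $\Omega$.

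Finally, a counterexample to (iii) remains one when $d$ increases. A counterexample to (i) tiles with any multiple of $k$ cosets, by passing to a sublattice.
\end{proof}

\section{Tiles without universal spectra in 2 and 3 dimensions}

By Proposition \ref{equi}, the negative part of Theorem \ref{main} requires examples of sizes $pq$ ($p\ne q$) and $p^3$ in dimension 2, and of size $p^2$ ($p$ odd) in dimension 3. Most of the complements we use arise in the following way.

\begin{definition}
Let $T\subset G$ be partitioned into $m$ \emph{blocks} $T_j$, $j\in\ZZ_m$, of size $n$. Let $W$ be a subgroup of $\Gh$ whose elements are constant on each block. Suppose that $\psi\in W$ has order $m$ and equals $j/m$ on $T_j$, and that $\gamma\in\Gh$ is injective on each block and satisfies $n\gamma\in W$. Then $(\psi,\gamma,W)$ is a \emph{fibration} of $T$. We write just $(\psi,\gamma)$ when $W=\gen{\psi,n\gamma}$.
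\end{definition}

\begin{lemma}\label{fib}
A set $T$ with a fibration $(\psi,\gamma,W)$ is a tile. If $S$ is a universal spectrum of $T$, then the sum $U=S+\gen\psi$ is direct, $U+W=U$, and
$$U\oplus\{0,\gamma,\dots,(n-1)\gamma\}=\Gh.$$
\end{lemma}

\begin{proof}
Let $H=W^\perp$ and $K=H\cap\ker\gamma$. Then $K$ has index $n$ in $H$, and each $T_j\oplus K$ is a coset of $H$. From every coset of $H$ in $\ker\psi$ choose one coset of $K$, and let $B$ be their union. Then $T_j\oplus B=\psi^{-1}(j/m)$, so $B$ is a complement of $T$.

As $B\subset\ker\psi$, the non-zero multiples of $\psi$ lie in $D$. If $\theta\in K^\perp\setminus W$, we can change $\widehat\chi_B(\theta)$ by changing one of the chosen cosets, so $\theta\in D$ as well. Hence, inside any coset of $K^\perp=W+\gen\gamma$, the points of $S$ lie in a single coset of $W$ and are distinct modulo $\gen\psi$. There are at most $|W|/m=|K^\perp|/|T|$ of them. Since $|S|=|G|/|T|$, equality holds in every coset, and the assertions follow.
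\end{proof}

Our first obstruction is a divisibility argument, similar in spirit to the parity counts in \cite{zhang}.

\begin{lemma}\label{coprime}
Let $|T|=pq$ with $p\ne q$, and let $Y$ be the Sylow $q$-subgroup of $\Gh$. Suppose that $T$ has fibrations $(\psi_i,\gamma_i,W_i)$, $i=1,2,3$, such that $\psi_1,\psi_2$ have order $q$ and $\psi_3,\gamma_3\in W_1+W_2+Y$. Then $T$ has no universal spectrum.
\end{lemma}

\begin{proof}
Let $S$ be one, and put $N(\xi)=|S\cap(\xi+Y)|$. For $i=1,2$ the number $qN(\xi)$ counts the points of $S+\gen{\psi_i}$ in $\xi+Y$. By Lemma \ref{fib}, $N$ is therefore invariant under $W_1+W_2+Y$. The third fibration gives a $pq$-element subset $\Lambda$ of this group with $S\oplus\Lambda=\Gh$. Thus $|Y|=\sum_{\lambda\in\Lambda}N(-\lambda)=pqN(0)$, although $|Y|$ is a power of $q$.
\end{proof}

\begin{proposition}\label{six}
The columns of
$$T=\begin{pmatrix}0&6&12&1&7&13\\0&12&1&6&7&31\end{pmatrix}$$
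form a tile in $\ZZ_{36}^2$ without universal spectrum.
\end{proposition}

\begin{proof}
Modulo 18, each of the coordinates $x,y$ maps $T$ onto $\{0,1\}+\{0,6,12\}$. Modulo 12, their sum maps $T$ onto $\{0,1,2\}+\{0,6\}$. So
$$\Big(\frac x2,\frac x{18}\Big),\qquad\Big(\frac y2,\frac y{18}\Big),\qquad\Big(\frac{x+y}3,\frac{x+y}{12}\Big)$$
are fibrations. Lemma \ref{coprime} applies with $q=2$, because $W_1+W_2+Y=\gen{x/12,y/12}$.
\end{proof}

\begin{proposition}\label{pq}
For all primes $p<q$ there is a tile of size $pq$ without universal spectrum in a group of dimension at most 2.
\end{proposition}

\begin{proof}
We start from an abstract set $T$ and a finite group $\Gamma$ of functions $T\to\QQ/\ZZ$ which separates points. Evaluation embeds $T$ in $G=\widehat\Gamma$, and $\Gh=\Gamma$. If $T$ is partitioned into blocks of size $n$ and $w$ is constant on the blocks, there is a function $\gamma$ with $n\gamma=w$ which is injective on each block. We call it a \emph{root} of $w$ along the partition. By Proposition \ref{six} we may assume that $q\ge5$.

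\medskip\noindent\textbf{Case 1: $p$ is odd.}
Let $T=\{t\in\ZZ:|t|<pq/2\}$. Let $c(t)$ and $j(t)$ be the integers nearest to $t/q$ and $t/p$, and put $j'=(-1)^cj$. The level sets of $c$ have size $q$. Those of $j$ have size $p$, and by the symmetry $t\mapsto-t$ so do those of $j'$.

On the level set $\{j=i\}$ the function $c$ takes at most one even and one odd value, and it vanishes there if $i=0$. For $i>0$ choose $g(i),h(i)\in\ZZ_p$ so that $g(i)+h(i)$ is the even value and $g(i)-h(i)$ the odd value, whenever these occur. Extend $g,h$ to odd functions. Then $c\equiv g(j)+h(j')\pmod p$.

Put $\iota(i)=2i$ for $i\ge0$ and $\iota(i)=-2i-1$ for $i<0$. This maps the range of $j$ bijectively onto $\{0,\dots,q-1\}$. Define
$$\psi_1=\iota(j)/q,\qquad\psi_2=\iota(j')/q,\qquad\psi_3=c/p.$$
The difference $\psi_1-\psi_2$ is 0 for even $c$ and $\operatorname{sgn}(c)/q$ for odd $c$, so it is a function of $c$. Let $\gamma_1,\gamma_2,\gamma_3$ be roots of $g(j)/p$, $h(j')/p$, $\psi_1-\psi_2$ along the level sets of $j$, $j'$, $c$, respectively.

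The group $\Gamma=\gen{\gamma_1,\gamma_2,\psi_1,\gamma_3}$ has two generators of $p$-power order and two of $q$-power order, so its dimension is at most 2. Each $(\psi_i,\gamma_i)$ is a fibration. Since $\psi_3=p\gamma_1+p\gamma_2$ and $\gamma_3\in Y$, Lemma \ref{coprime} applies.

\medskip\noindent\textbf{Case 2: $p=2$.}
In $\ZZ_q^2$ take the $2q$ points $P_i=(i,i-1)$ and $Q_i=(i,i+2)$, and replace $P_1,P_0,Q_{-1}$ by their negatives. On the resulting set $T$ each of $x$, $y$, $x+y$ still takes every value twice. Join two points if one of these three functions agrees on them. We claim that this graph is connected and not bipartite.

Let $s=3/2\in\ZZ_q$. Before the replacement, the edges $\{P_i,Q_{i-s}\}$ are the level sets of $x+y$. They are arranged in a cycle, the $i$-th being linked to the $(i+s)$-th by the two edges $P_iQ_i$ and $P_{i+s}Q_{i-s}$. Each level set loses at most one point. Two consecutive ones lose both links only if $\{i,i+s\}=\{0,1\}$, which happens at most once. So the old points which remain form a connected bipartite graph. Each new point is joined to it, and $(0,1)$ is joined to both $Q_0$ and $P_2$. This proves the claim.

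It follows that the indicator functions of the edges span $\QQ^T$, since a vector orthogonal to them changes sign along every edge. Let $f:T\to\{0,1/2\}$ take both values on each level set of $x+y$, and write $f=g(x)+h(y)+r(x+y)$ with rational-valued $g,h,r$. Multiplication by an odd integer does not change $f$ modulo 1. So, working modulo 1, we may assume that all denominators are powers of 2.

Let $\gamma_1,\gamma_2$ be roots of $g(x),h(y)$ along the level sets of $x,y$. Then $\Gamma=\gen{\gamma_1,\gamma_2,x/q,y/q}$ has dimension 2, and Lemma \ref{coprime} applies to the fibrations $(x/q,\gamma_1)$, $(y/q,\gamma_2)$ and $((x+y)/q,\,2\gamma_1+2\gamma_2)$.
\end{proof}

In $p$-groups we need a finer obstruction. It is obtained by summing the points of $S$ in a coset as well as counting them.

\begin{lemma}\label{moment}
Let $e_1,e_2$ be a basis of a subgroup $A\cong\ZZ_{m^2}^2$ of $\Gh$, and put $e_3=e_1+e_2$. Suppose that for $i=1,2,3$ the sum $U_i=S+\gen{me_i}$ is direct and invariant under $e_i$. Then the number of points of $S$ in each coset of $V=mA$ is divisible by $m$.
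\end{lemma}

\begin{proof}
After translating $S$ it suffices to treat the cosets inside $A=\ZZ_{m^2}^2$. Let $S_{a,b}=S\cap((a,b)+V)$. The image of $U_i\cap((a,b)+V)$ in $A/\gen{e_i}$, as a multiset, is $m$ times that of $S_{a,b}$. So the latter image does not change when $e_i$ is added to $(a,b)$.

Consequently $N=|S_{a,b}|$ is constant, and the sum of the elements of $S_{a,b}$ has the form $(f(a),g(b))$, where $f(a+1)-g(b+1)=f(a)-g(b)$. Hence $f(a+1)-f(a)$ is a constant $c\in\ZZ_{m^2}$. As $f$ has period $m$, we have $mc=0$, that is, $c\equiv0\pmod m$. But $f(a)\equiv Na\pmod m$, so $c\equiv N\pmod m$.
\end{proof}

To apply this we need two arrangements of integers, which are constructed in the Appendix. For $p=2h+1$ write $I=\{-h,\dots,h\}$ and $J=\{0,\dots,2h\}$.

\begin{lemma}\label{arr2}
For odd $p$ there is a function $y=y(x,z)$ on $I^2$ such that each of $y$, $x+y$, $y+z$ takes every value in $J$ exactly $p$ times.
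\end{lemma}

\begin{lemma}\label{arr3}
For odd $p$ there is a set of $p^3$ points $(x,y)\in\ZZ^2$ on which each of $x,y$ takes every value in $I+pJ$ exactly $p$ times, and on which $(y-x,\ x\bmod p)$ is a bijection onto $(I+pI)\times\ZZ_p$.
\end{lemma}

\begin{proposition}\label{p2neg}
For odd $p$ there is a tile of size $p^2$ in $\ZZ_{p^4}^3$ without universal spectrum.
\end{proposition}

\begin{proof}
Take $y$ from Lemma \ref{arr2}. Choose $\varepsilon_1,\varepsilon_2,\varepsilon_3:I^2\to J$ such that $\varepsilon_1$ is bijective on each level set of $x$ and of $x+y$, $\varepsilon_2$ on each level set of $y$, and $\varepsilon_3$ on each level set of $z$ and of $y+z$. This is possible by K\"onig's theorem that a $p$-regular bipartite multigraph splits into $p$ perfect matchings. Let $T$ consist of the points
$$(X,Y,Z)=(x+p^2\varepsilon_1,\ y+p^3\varepsilon_2,\ z+p^2\varepsilon_3).$$
It has the fibrations $(\ell/p,\ell/p^3)$ for $\ell=X,\ X+Y,\ Z,\ Y+Z$, and also $(Y/p,Y/p^4)$ and $(X/p,Z/p)$.

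Suppose that $S$ is a universal spectrum, and put $U_\ell=S\oplus\gen{\ell/p}$. Apply Lemma \ref{moment} with $m=p$, $e_1=X/p^2$, $e_2=Y/p^2$. A coset of $V=\gen{X/p,Y/p}$ contains at most $p$ points of $S$, hence either 0 or $p$. So $U_X=S+V=U_Y$. In the same way $U_Y=U_Z$, and therefore $U_X$ is invariant under $Z/p$. But the last fibration shows that $U_X$ and $U_X+Z/p$ are disjoint.
\end{proof}

\begin{proposition}\label{p3neg}
For odd $p$ there is a tile of size $p^3$ in $\ZZ_{p^5}^2$ without universal spectrum.
\end{proposition}

\begin{proof}
Take the points of Lemma \ref{arr3}. In each level set of $x$ add the numbers $0,p^4,\dots,(p-1)p^4$ to the first coordinates, one to each point. Do the same with $y$ and the second coordinates. The resulting set has the fibrations
$$\Big(\frac x{p^2},\frac x{p^5}\Big),\qquad\Big(\frac y{p^2},\frac y{p^5}\Big),\qquad\Big(\frac{y-x}{p^2},\ \frac xp,\ \Big\langle\frac{y-x}{p^4}\Big\rangle\Big).$$
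By the third one, a universal spectrum meets each coset of $\gen{(y-x)/p^2,x/p}$ exactly once. So it has $p$ points in each coset of $V=\gen{x/p^2,y/p^2}$. This contradicts Lemma \ref{moment} with $m=p^2$, $e_1=-x/p^4$, $e_2=y/p^4$.
\end{proof}

The remaining size, 8, calls for a complement of a different kind.

\begin{proposition}\label{eight}
Let $E=\{0,1,4,5\}$. Then $T=\{(e,e):e\in E\}\cup\{(e,1-e):e\in E\}$ is a tile in $G=\ZZ_{16}^2$ without universal spectrum.
\end{proposition}

\begin{proof}
Let $W=\gen{x/4,y/4}$, $\zeta=y/8$, $H=4G$ and $K=H\cap\ker\zeta$. The set $T$ consists of four pairs $\{t,t+(4,\pm4)\}$ lying over the square $\{0,1\}^2\subset G/H=\ZZ_4^2$. Given a complement of this square, choose one coset of $K$ in each of the corresponding cosets of $H$. Their union is a complement of $T$, and varying the choices shows, as before, that $\zeta+W\subset D$. The subgroups $2\ZZ_4^2$, $\gen{(1,2)}$ and $\gen{(2,1)}$ are complements of the square, so $D$ contains their annihilators apart from 0. Thus $(ax+by)/4\in D$ whenever $a=2$ or $b=2$.

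Suppose that $S$ is a universal spectrum. By the above, its intersection with a coset of the 32-element group $W+\gen\zeta$ lies in a translate of $Q=\{0,x/4\}+\{0,y/4\}$. Since $S$ has density $1/8$, each such intersection is a whole translate of $Q$.

Now put $\gamma_\pm=(x\mp y)/16+(x\pm y)/4$. On the subgroup $G_0=\{(i+j,i-j)\}$ of index 2 we have $(\gamma_+,\gamma_-)=(j/8+i/2,\ i/8+j/2)$, and this map is onto $(\frac18\ZZ/\ZZ)^2$. Let $B\subset G_0$ be the inverse image of $[0,\frac12)^2$. The points $(e,e)$ are mapped to $(0,0)$, $(\frac12,\frac18)$, $(0,\frac12)$, $(\frac12,\frac58)$, and these translates of $[0,\frac12)^2$ partition $\TT^2$. The same holds for the points $(e,-e)$, with the coordinates exchanged. Hence $B$ is a complement of $T$. For odd $r$ the value $\widehat\chi_B(r\gamma_\pm)$ is a positive multiple of $\sum_{a=0}^3e^{2\pi ira/8}\ne0$. In particular, $\gamma_\pm+\gen{4\gamma_\pm}\subset D$.

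Let $s+Q\subset S$. Since $\gamma_--\gamma_+\in\zeta+W$, the set $S$ also contains $s+\gamma+w+Q$ for some $w\in W$ and $\gamma\in\{\gamma_+,\gamma_-\}$. As $4\gamma_\pm=(x\mp y)/4$, we have $Q-Q+\gen{4\gamma}=W$. So $S-S$ meets $\gamma+\gen{4\gamma}\subset D$, a contradiction.
\end{proof}

\section{The existence of universal spectra}

Let $|T|=k$ be a power of $p$, and let $0\in T$. We may assume that \emph{$G$ is a $p$-group generated by $T$}. Indeed, the projection onto the Sylow $p$-subgroup is multiplication by an integer $r$ coprime to $p$, and $D(T)\subset D(rT)$ by Lemma \ref{dilation}. Moreover, a complement in $G$ is a disjoint union of translates of complements in $H=\gen T$. So the inverse image in $\Gh$ of a universal spectrum in $\widehat H$ is again a universal spectrum.

The form of the cyclotomic polynomials of $p$-power order gives the following standard fact.

\medskip\noindent\textbf{Fact 1.} If $\theta\in D$ and $\Phi\subset T$ is a non-empty level set of $p\theta$, then $\theta$ takes $p$ values on $\Phi$, each $|\Phi|/p$ times.

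\begin{lemma}\label{cover}
Let $k=p^j$. Suppose that there are $u_1,\dots,u_j\in G$ such that for every $\theta\in D$ some $\theta(u_i)$ has order $p$. Then $T$ has a universal spectrum.
\end{lemma}

\begin{proof}
Cut $\TT$ into $p$ equal half-open arcs, and colour $\xi\in\Gh$ by the arcs containing $\xi(u_1),\dots,\xi(u_j)$. No colour class has a difference in $D$, and the largest has at least $|G|/k$ elements.
\end{proof}

The sizes in the next proposition are those for which Szegedy \cite{szegedy} solved the tiling problem in $\ZZ^d$. Tiles of prime size are themselves spectral \cite{zhouprime}; our concern is with their complements.

\begin{proposition}\label{easy}
In any dimension, a tile whose size is a prime or 4 has a universal spectrum.
\end{proposition}

\begin{proof}
If $k=p$, then by Fact 1 any non-zero $u_1\in T$ satisfies Lemma \ref{cover}.

Let $T=\{0,t_1,t_2,t_3\}$, and map $\Gh$ to $\TT^3$ by $\xi\mapsto(\xi(t_1),\xi(t_2),\xi(t_3))$. The linear map
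$$A(a,b,c)=(a-b-c,\ b-a-c,\ c-a-b)$$
has determinant $-4$. The set $\Pi=A^{-1}([0,1)^3)$ has no non-zero integer difference, so its image in $\TT^3$ has measure $1/4$. Let $(a,b,c)\in\RR^3$ represent the image of an element of $D$. By Fact 1, after permuting coordinates, both $a$ and $b-c$ lie in $\frac12+\ZZ$. Then $A(a,b,c)$ has a coordinate of modulus $|a|+|b-c|\ge1$, so $(a,b,c)\notin\Pi-\Pi$. Hence the inverse image in $\Gh$ of a translate of $\Pi$ has no difference in $D$. For some translate it has at least $|G|/4$ elements.
\end{proof}

\begin{proposition}\label{p2pos}
A tile of size $p^2$ in a group of dimension at most 2 has a universal spectrum.
\end{proposition}

We make some preparations for the proof. Write $G$ as a quotient of $\ZZ_{p^a}^2$ with $a\ge2$, and lift $T$ to a generating set containing 0. (If $G$ is not cyclic, any lift generates. If $G$ is cyclic, such a lift exists because $|T|\ge3$.) Inverse images of complements are complements. So a universal spectrum of the lift, restricted to a coset of $\Gh$ in which it has most points, gives one of $T$. We may therefore assume that $G=\ZZ_{p^a}^2$.

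For $x\in G/pG=\FF_p^2$ let the \emph{class} $T_x$ be the part of $T$ lying over $x$, and put $n(x)=|T_x|$. Define $T_L$ and $n(L)$ similarly for lines $L$. Since $T$ generates $G$, we have $n(L)<p^2$.

A \emph{direction} is a line through the origin of $\FF_p^2$. An element $u\notin pG$ is \emph{primitive}, and its direction is the one spanned by its image. A direction is \emph{determined} if it is that of a primitive element of $T-T$. The direction of a character $\theta\ne0$ is the kernel in $G/pG$ of its multiples of order $p$. If a primitive $u$ has a different direction from $\theta$, then $\theta(u)$ has the same order as $\theta$.

We call $\theta$ \emph{high} if its order exceeds $p$. In that case each level set of $p\theta$ in $T$ lies in some $T_L$ with $L$ in the direction of $\theta$. So if $\theta\in D$ is high, then $p\mid n(L)$ for all such lines, by Fact 1.

Let $\mu(\theta)$ be the average of $|\widehat\chi_B(\theta)|^2/|B|^2$ over all complements $B$. Such averages are familiar from the study of weak tilings \cite{kmms}. The measure $\mu$ has support $D\cup\{0\}$ and total mass $p^2$, and $\mu(0)=1$. Let $0\ne u\in T-T$. By Lemma \ref{dilation}, $ru\notin B-B$ for $p\nmid r$, so $\sum_\theta\mu(\theta)e^{2\pi ir\theta(u)}=0$. Averaging over $r$ gives
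\begin{equation}\label{bal}
\mu\{\theta:\theta(u)\text{ has order }p\}=(p-1)\,\mu\{\theta:\theta(u)=0\}.
\end{equation}
Let $M=\mu\{\theta:p\theta=0\}$. For a direction $\delta$ let $m_\delta$ be the mass of the characters of order $p$ with direction $\delta$, and let $\nu_\delta$ be the restriction of $\mu$ to the high characters with direction $\delta$. If $u$ is primitive with direction $\delta$, then \eqref{bal} becomes
\begin{equation}\label{cone}
\nu_\delta\{\theta(u)\text{ has order }p\}-(p-1)\,\nu_\delta\{\theta(u)=0\}=p(1+m_\delta)-M.
\end{equation}

The next lemma is an affine version of the divisibility theorems in \cite{bhlw,hw}. A proof is included in the Appendix.

\begin{lemma}\label{plane}
Let $f:\FF_p^2\to\{0,1,2,\dots\}$, and let $\Delta$ be a set of at least two directions which includes all those joining two points of the support of $f$. Suppose that the sum of $f$ over every line with direction in $\Delta$ is divisible by $p$, but that $f\not\equiv0\pmod p$. Then $\Delta$ contains all $p+1$ directions, and $\sum f\ge p^2$.
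\end{lemma}

\begin{lemma}\label{tree}
If $M<p$, then some $n(x)$ is not divisible by $p$.
\end{lemma}

\begin{proof}
Suppose otherwise. Fix a line $L$, of direction $\delta$ say, which carries at least two non-empty classes. A \emph{cross difference} is a difference of two points of $T_L$ from different classes.

The cyclic subgroups of $\Gh$ whose generators have direction $\delta$ form a rooted tree under inclusion, in which each vertex of order less than $p^a$ has $p$ children. Let the \emph{weight} $w(C)$ of a vertex be the $\mu$-mass of its generators. The vertices annihilating a cross difference $u$ form a path $C_1\subset\dots\subset C_a$, and the left-hand side of \eqref{cone} equals
$$\sum_{j=1}^{a-1}\Big(\sum_{C\text{ child of }C_j}w(C)-p\,w(C_{j+1})\Big).$$
The right-hand side of \eqref{cone} is positive. So we obtain a contradiction if we find $u$ whose path always passes to a child of maximal weight.

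The \emph{fibres} of a vertex are the non-empty level sets in $T_L$ of a generator. Call a vertex \emph{live} if it annihilates a cross difference. Call a live vertex \emph{good} if each of its fibres meets each class in a multiple of $p$ points, and \emph{terminal} if all its proper descendants have weight 0. By Fact 1, a live vertex with a fibre of size not divisible by $p$ is terminal.

The root is good. We claim that a good vertex $C$ which is not a leaf has a child of maximal weight which is good or terminal. Descending in this way we reach a terminal vertex, and any cross difference annihilated by it will serve as $u$.

Suppose first that a child $C'$ of maximal weight has $w(C')>0$. By Fact 1, each fibre $\Phi$ of $C$ splits into fibres of $C'$ of size $r=|\Phi|/p<p$. So it suffices to show that $C'$ is live. Since $C$ is live, some $\Phi$ meets two classes. If $C'$ were not live, each $|\Phi\cap T_x|$ would be divisible by $r$ as well as by $p$, hence by $rp=|\Phi|$. This is impossible.

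Suppose next that all children have weight 0. At least one is live, and we may assume that all fibres of live children have sizes divisible by $p$. The children are generated by $\theta+s\phi$, $s\in\FF_p$, where $\theta$ generates one of them and $\phi$ has order $p$ and direction different from $\delta$. For a fibre $\Phi$ of $C$ and $t_0\in\Phi$, map $t\in\Phi$ to
$$(\phi(t),\ \theta(t-t_0))\in(\tfrac1p\ZZ/\ZZ)^2\cong\FF_p^2,$$
and let $f$ count inverse images. Vertical lines correspond to classes, and the lines of the other $p$ directions correspond to the fibres of the $p$ children. Let $\Delta$ consist of the vertical direction and those of the live children. It includes all directions joining two points of the support, and the corresponding line sums are divisible by $p$. As $\sum f\le n(L)<p^2$, Lemma \ref{plane} gives $f\equiv0\pmod p$. This holds for every $\Phi$, so every live child is good.
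\end{proof}

\begin{proof}[Proof of Proposition \ref{p2pos}]
We distinguish three cases.

\medskip\noindent\textbf{Case 1: $n(x)=1$ for all $x$.}
If $\theta\in D$ is high and $L$ has the direction of $\theta$, then by Fact 1 the character $p\theta$ is constant on $T_L$ and $\theta$ is injective there. Call a direction \emph{special} if some character of order $p^2$ with that direction is constant on all the corresponding sets $T_L$. An element of $D$ of order at least $p^3$ has a special direction.

There are at most two special directions. Otherwise, after multiplying by units, we have three such characters of the form $\eta_1,\eta_2,\eta_1+\eta_2$. Identify $T$ with $\FF_p^2$ by $(p\eta_1,p\eta_2)=(i/p,j/p)$. Then $\eta_1=f(i)$, $\eta_2=g(j)$, and $f(i)+g(j)$ depends only on $i+j$. Hence $f(i+1)-f(i)$ is a constant $c$, and $pc=0$ by periodicity. But $pf(i)=i/p$ gives $pc=1/p$.

Choose a basis $u_1,u_2\in T-T$ of $G$ whose directions include the special ones. Write $t=t_1u_1+t_2u_2$ for $t\in G$, and put
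$$S=\bigcup_{t\in T}\Big\{\xi\in\Gh:\ (\xi(u_1),\xi(u_2))\in p^{-2}(t_2,-t_1)+[0,p^{-2})^2\Big\}.$$
The $p^2$ boxes are disjoint, so $|S|=|G|/p^2$. (Rotating a tile to obtain a spectrum is the symplectic idea used for $\ZZ_{p^2}^2$ in \cite{zhoup2}.)

Suppose that $\theta\in(S-S)\cap D$. Then $(\theta(u_1),\theta(u_2))=p^{-2}(v_2,-v_1)+\varepsilon$ with $v\in T-T$ and $|\varepsilon_1|,|\varepsilon_2|<p^{-2}$. If $p^2\theta=0$, then $\varepsilon=0$ and $v\neq0$. So $v$ is primitive, $\theta$ has order $p^2$ and $\theta(v)=0$, contrary to the injectivity noted above. Otherwise $\theta$ has a special direction, say that of $u_1$, and $\theta(u_1)$ has order $p$. Then $\varepsilon_1=0$, $p\mid v_2$ and $p^2\nmid v_2$. Thus $v$ has the direction of $u_1$, and a character of order $p^2$ annihilates both $v$ and $u_1$. This forces $p^2\mid v_2$, a contradiction. So $S$ is a universal spectrum.

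\medskip\noindent\textbf{Case 2: some $n(x)\ge2$, and $M\ge p$.}
Take $0\ne u_1\in T_x-T_x$. The characters with $p\theta=0$ annihilate $u_1$ and have mass at least $p$. As the total mass is $p^2$, \eqref{bal} shows that $\theta(u_1)$ has order $p$ for every high $\theta\in D$. Since $n$ is not constant, there is a line $L_0$ with $n(L_0)\ne p$. The characters of order $p$ with its direction are not in $Z_T$, hence not in $D$. Lemma \ref{cover} applies, with $u_2$ any primitive element of that direction.

\medskip\noindent\textbf{Case 3: some $n(x)\ge2$, and $M<p$.}
By \eqref{cone}, each determined direction is that of a high element of $D$, so $p\mid n(L)$ for all lines in determined directions. By Lemmas \ref{tree} and \ref{plane}, all directions are determined. Moreover all values of $n$ are less than $p$, since otherwise we could subtract $p$ from one of them and contradict Lemma \ref{plane}. Hence every non-empty $T_L$ contains at least two non-empty classes.

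By \eqref{cone}, $\nu_\delta(\Gh)\ge p(1+m_\delta)-M$ for each $\delta$. Summed over the $p+1$ directions, both sides give $p^2-M$, so equality holds throughout. Thus if $\theta\in D$ is high, then $\theta(u)$ has order $p$ for every primitive $u\in T-T$ with the direction of $\theta$. It follows that $p\theta$ is constant on each $T_L$ in that direction. By Fact 1, each value of $\theta$ on $T_L$ is taken exactly $r(L):=n(L)/p$ times.

Fix $x$ with $n(x)\ge2$. Counting along the lines through $x$ gives
\begin{equation}\label{pencil}
\sum_{L\ni x}(r(L)-1)=n(x)-1,
\end{equation}
and all terms are non-negative. Choose a non-zero $u_1=p^jv\in T_x-T_x$ with $v$ primitive and $j$ minimal. For every high $\theta\in D$ we have $p\theta(u_1)=0$. Suppose that $\theta(u_1)=0$, and let $L$ be the line through $x$ in the direction of $\theta$. Then $r(L)\ge2$. If this direction is not that of $v$, then $p^j\theta=0$, so $\theta$ is constant on $T_x$ and $r(L)\ge n(x)$. By \eqref{pencil}, $L$ is then the only line through $x$ with $r(L)\ge2$.

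In any event, there is a line $L_0\ni x$ with $r(L_0)\ge2$ such that all high $\theta\in D$ with $\theta(u_1)=0$ have the direction of $L_0$. Take a primitive $u_2\in T-T$ in that direction. Then $\theta(u_2)$ has order $p$ for these $\theta$. It also has order $p$ for all $\theta\in D$ of order $p$, because $n(L_0)\ne p$. Lemma \ref{cover} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (i)--(iii) are equivalent by Proposition \ref{equi}. The case $k=1$ of (iii) is trivial, so (iv) implies (iii) by Propositions \ref{easy} and \ref{p2pos}. If (iv) fails, then $k$ is divisible by two distinct primes, or by the cube of a prime, or else $d\ge3$ and $k$ is the square of an odd prime. By Proposition \ref{equi}, these cases are covered by Proposition \ref{pq}, by Propositions \ref{p3neg} and \ref{eight}, and by Proposition \ref{p2neg}, respectively.
\end{proof}

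\begin{corollary}
Some finite union of unit squares tiles $\RR^2$ with 6 cosets of a lattice and is not spectral. In every dimension, a measurable set which tiles with at most 5 cosets of a lattice is spectral.
\end{corollary}

\begin{remark}
Theorem \ref{main} concerns the number of cosets in the translation set. The tiles produced by Theorem \ref{transfer} consist of many cubes, and we do not determine the least number of unit cubes in a non-spectral tile.
\end{remark}

\section{Appendix}

We prove Lemmas \ref{arr2}, \ref{arr3} and \ref{plane}. Let $R_n=\{-(n-1),-(n-3),\dots,n-1\}$, a set of $n$ integers.

\begin{proof}[Proof of Lemma \ref{arr2}]
To \emph{place} a segment $R_n\times\{c\}$ of the $(x,z)$-plane \emph{at} $b$ means to define $y=b+(n-1-x)/2$ on it. Then $y$ and $x+y$ run through the integers in $[b,b+n)$, and $y+z$ runs through those in $[b+c,b+c+n)$. Define the \emph{piece}
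$$P(n,n')=(R_n\times\{n'\})\cup(R_{n'}\times\{-n\}).$$
If its segments are placed at $b$ and $b+n$, each of $y$, $x+y$, $y+z$ runs through $[b,b+n+n')$. Transposed segments and pieces are treated in the same way, with $x$ and $z$ exchanged.

The points of $I^2$ with $x+z$ odd are partitioned by the pieces $P(r,r)$, $1\le r\le h$, and their transposes. Note also that
$$P(r+1,r)\cup P(r,r+1)=(R_{r+1}\times\{\pm r\})\cup(R_r\times\{\pm(r+1)\}).$$
Hence the points with $x+z$ even are partitioned by the origin, the two segments $R_{h+1}\times\{\pm h\}$, and the pieces $P(r+1,r)$ and $P(r,r+1)$ for $1\le r<h$, transposed when $h-r$ is odd.

Among the pieces with $r<h$, each of the sizes $2,3,\dots,p-2$ occurs twice. Group them into $p-3$ pairs of total size $p$, and place each pair so that all three functions run through $J$.

There remain $3p$ points. Place $R_h\times\{h\}$ and its transpose at $0$, and $R_h\times\{-h\}$ and its transpose at $h+1$. Place $R_{h+1}\times\{h\}$ at $0$ and $R_{h+1}\times\{-h\}$ at $h$, and put $y(0,0)=2h$. On these points the distribution of $y$ is $3\chi_J+\delta_{2h}-\delta_h$, and that of both $x+y$ and $y+z$ is $3\chi_J+\delta_h-\delta_0$. Lowering $y(-h,-h)$ from $2h$ to $h$ makes all three equal to $3\chi_J$.
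\end{proof}

\begin{proof}[Proof of Lemma \ref{arr3}]
Let $\rho_n\subset J^2$ be the graph of the permutation which reverses each of $\{0,\dots,n-1\}$ and $\{n,\dots,2h\}$. The differences $i'-i$ of its pairs $(i,i')$ run through $R_n$ and $R_{p-n}$. Let $n$ be the odd one of $h$ and $h+1$, and put $b=(n-1)/2$, $b'=2h-b$. For $(v,v')\in I^2$ define a $p$-element set $E(v,v')\subset J^2$ by the following table, whose cases are disjoint.
$$
\begin{array}{c|l}
v-v'>h&\rho_{n+1}\text{ with }(n,0)\text{ replaced by }(b,b')\\
v'-v>h&\rho_{n+1}\text{ with }(0,n)\text{ replaced by }(b',b)\\
v+v'>h&\rho_n\text{ with }(b,b)\text{ replaced by }(n,n)\\
v+v'<-h&\rho_{p-n}\text{ with }(b',b')\text{ replaced by }(0,0)\\
\text{otherwise}&\rho_n
\end{array}
$$
Take all points $(x,y)=(v+pi,\ v'+pi')$ with $(i,i')\in E(v,v')$.

In the last three rows $i'-i$ runs through $I$. The differences of $\rho_{n+1}$ form the set $I$ if $h$ is odd, and $\{1-h,\dots,h-1\}\cup\{\pm(h+1)\}$ if $h$ is even. In the first row the difference $-n$ is replaced by $b'-b=p-n$, which gives $I+1$ in both cases. By symmetry the second row gives $I-1$. So for each $(v,v')$ the difference $y-x$ runs through the $p$ elements of $I+pI$ congruent to $v'-v$ modulo $p$. This proves the asserted bijectivity.

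For fixed $v>0$ the first and third rows each occur $v$ times, and the second and fourth do not occur. Their changes to the first coordinate, $n\to b$ and $b\to n$, cancel. For $v<0$ the second and fourth rows cancel in the same way, and for $v=0$ there are no changes. Hence $x$ takes each value in $I+pJ$ exactly $p$ times. The construction is symmetric in $x$ and $y$, so the same holds for $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{plane}]
The total $N=\sum f$ is divisible by $p$. Choose $x$ with $p\nmid f(x)$. Adding the line sums through $x$ in the directions of $\Delta$ gives $N+(|\Delta|-1)f(x)\equiv0\pmod p$. So $|\Delta|=p+1$.

Suppose that $N\le p^2-p$. We follow the polynomial method of \cite{bhlw}. In $\FF_p[X,Y]$ put $\ell_x=1-x_1X-x_2Y$ and $Q=\prod_x\ell_x^{f(x)}$, and let
$$\mathcal D=(X^p-X)\partial_X+(Y^p-Y)\partial_Y.$$
Since $\mathcal D\ell_x=\ell_x^p-\ell_x$, we have $\mathcal DQ=Q\sum_xf(x)(\ell_x^{p-1}-1)$. The last sum has degree less than $p$, and it vanishes on $\FF_p^2$ because all line sums of $f$ do. So $\mathcal DQ=0$, and there is a polynomial $R$ with
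$$\partial_XQ=(Y^p-Y)R,\qquad\partial_YQ=-(X^p-X)R.$$
Comparing the mixed derivatives gives $\mathcal DR=2R$.

If $R=0$, then $Q$ is a $p$-th power and $f\equiv0\pmod p$. So $R\ne0$. Let $e$ be its order of vanishing at a point of $\FF_p^2$. The operator $\mathcal D$ commutes with translations by $\FF_p^2$, and the terms of lowest degree in $\mathcal DR=2R$ give $-e\equiv2\pmod p$. Hence $e\ge p-2$ at each of the $p^2$ points. By the Schwartz--Zippel lemma with multiplicities \cite{dkss}, the sum of these orders is at most $p\deg R$. Thus $\deg R\ge p(p-2)$, whereas $\deg R\le N-1-p<p(p-2)$. This contradiction shows that $N\ge p^2$.
\end{proof}

\end{document}
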